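\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{{\rm E}}
\newcommand{\var}{{\rm var}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\OP}{O_{\rm P}}
\newcommand{\oP}{o_{\rm P}}
\newcommand{\toP}{\stackrel{\rm P}{\longrightarrow}}

\begin{document}

\begin{center}
{\bfseries\Large High-dimensional Misspecified Mixed Model Analysis\\
without Random Matrix Theory}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short, elementary proof of the theorem of Jiang, Li, Paul, Yang and
Zhao on restricted maximum likelihood (REML) estimation in a linear mixed
model where only a fraction of the random effects are nonzero. The theorem
says that REML estimates the error variance consistently, and estimates the
variance ratio multiplied by that fraction. The proof consists of an exact
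identity for the REML equation, a variance bound that uses only the
exchangeability of the standardized columns, and a computation of three
traces. It needs no limiting spectral distribution, extreme eigenvalue
theorem, exponential inequality or coupling. The same argument gives the rate
$n^{-1/2}$ and removes all moment assumptions on the design.
\end{abstract}

\section{Introduction}

In a genome-wide association study (GWAS), the heritability of a trait is
commonly estimated by fitting a linear mixed model (LMM) that gives a random
effect to every genotyped marker (Yang {\it et al.} 2010). Many markers have
no effect on the trait, so the fitted model is wrong. Jiang {\it et al.}
(2014) showed that the restricted maximum likelihood (REML) estimator of the
heritability is nevertheless consistent. Their proof evaluates the limit of
the REML equation by means of the Mar\v{c}enko-Pastur law, the limits of the
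extreme eigenvalues, leave-one-out expansions and the Hanson-Wright
inequality. It is written out for a Gaussian design and then extended, in
outline, to sub-Gaussian and to standardized designs.

The simplest alternative known to us, and the closest to the present work, is
that of Dicker and Erdogdu (2016, 2017). They use the symmetry of the design
to make the effects exchangeable, couple these with independent effects, and
apply a uniform Hanson-Wright inequality proved by chaining. They point out
that this recovers some of the results of Jiang {\it et al.} Their bounds
involve both the largest and the smallest nonzero eigenvalue of the design's
Gram matrix. Random matrix theory is therefore still needed to apply them, and
they degenerate when the ratio of sample size to number of markers tends to
one, a case that the theorem includes.

Several neighboring models have also been studied. Bonnet {\it et al.} (2015)
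obtain $\sqrt n$-consistency, through the Mar\v{c}enko-Pastur law, for bounded
genotypes and effects that vanish independently at random. Hu and Li (2022)
treat nonrandom coefficients and heteroscedastic errors when the design has
independent, symmetric, sub-Gaussian entries. Wang and Lin (2026) treat
correlated markers by random matrix methods, assuming eight moments.

Our purpose is to prove the theorem of Jiang {\it et al.} directly, with the
covariates and the standardization present from the start. We never compute
the limit of the REML equation. The only tools are the inequalities of Markov,
Chebyshev and H\"older, and the interlacing of eigenvalues.

\subsection{The misspecified model and the REML equations}\label{sec:model}

The $n\times1$ vector of observations is
\begin{equation}\label{eq:model}
y=X\beta+p^{-1/2}\sum_{k=1}^{m}z_k\alpha_k+\epsilon .
\end{equation}
Here $X$ is a nonrandom $n\times q$ matrix of rank $q$, the vectors
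$z_1,\dots,z_p$ are the columns of a random $n\times p$ matrix $Z$, and
$1\le m\le p$. The effects $\alpha_k\sim N(0,\sigma_{\alpha0}^2)$, the error
$\epsilon\sim N(0,\sigma_{\epsilon0}^2I_n)$ and $Z$ are all independent. The
two variances are fixed and positive, and
$\gamma_0=\sigma_{\alpha0}^2/\sigma_{\epsilon0}^2$.

The design is {\it standardized}: $z_{ik}=(u_{ik}-\bar u_k)/s_k$, where
$U=(u_{ik})$ has i.i.d.\ nondegenerate entries, $\bar u_k$ is the mean of its
$k$th column, and $s_k^2=(n-1)^{-1}\sum_i(u_{ik}-\bar u_k)^2$. If $s_k=0$,
then $z_k$ may be defined arbitrarily.

The analyst fits (\ref{eq:model}) as though $m$ were equal to $p$. Put
\[
S=p^{-1}ZZ',\quad V_\gamma=I_n+\gamma S,\quad
P_\gamma=V_\gamma^{-1}-V_\gamma^{-1}X(X'V_\gamma^{-1}X)^{-1}X'V_\gamma^{-1}.
\]
As in Jiang {\it et al.} (2014), a REML estimator is a solution
$(\hat\gamma,\hat\sigma_\epsilon^2)$ of the equations
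\begin{equation}\label{eq:reml}
\frac{y'P_\gamma SP_\gamma y}{\tr(P_\gamma S)}
=\frac{y'P_\gamma^2y}{\tr(P_\gamma)}=\sigma_\epsilon^2 .
\end{equation}

\subsection{Outline of the argument}

Let $\gamma_*=(m/p)\gamma_0$. For every $n$, the first equation in
(\ref{eq:reml}) can be written exactly as
\[
\sigma_{\epsilon0}^2\Big(1-\frac{\gamma_*}{\gamma}\Big)v(\gamma)
+\mbox{remainder}=0,
\]
where $v(\gamma)$ is the variance of the eigenvalues of a resolvent. The
remainder is $\OP(n^{-1/2})$, because a sum over $m$ of $p$ exchangeable
columns is close to $m/p$ times the sum over all of them. So we need only keep
$v(\gamma)$ away from zero, and it does not matter whether $v(\gamma)$
converges. For this the traces of $S$, $S^2$ and $S^3$ suffice.
Standardization makes these traces easy to handle, since all the columns have
the same length.

Several of the ingredients have appeared before. Jiang {\it et al.} (2014)
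find the factor $1-\gamma_*/\gamma$ in the limiting equation, using the
symmetry of the columns in expectation, and locate the root by a change of
sign. The reduced form (\ref{eq:reduced}) of the equations is standard (e.g.,
Hu and Li 2022). The spread of the eigenvalues is used as a measure of
identifiability by Dicker and Erdogdu (2017); see also Steinsaltz {\it et al.}
(2018). The simplification here comes from two steps. Exchangeability is used
to bound a variance, which replaces both the leave-one-out analysis and the
coupling. The third moment is used to bound $v(\gamma)$ from below, which
replaces random matrix theory.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\to\infty$ and
\begin{equation}\label{eq:growth}
0<\liminf\frac np\le\limsup\frac np<\infty,\qquad q=o(n).
\end{equation}
We use only the following property of the design.
\begin{itemize}
\item[(D)] The columns $z_1,\dots,z_p$ are i.i.d. Each has exchangeable
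entries and satisfies $1_n'z_k=0$ and $z_k'z_k=n-1$.
\end{itemize}
The design of Section \ref{sec:model} satisfies (D) conditionally on the event
that no column of $U$ is constant. This event fails with probability at most
$p\rho^{n-1}\to0$, where $\rho=\sup_x{\rm P}(u_{11}=x)<1$. Conditioning on it
changes probabilities by $o(1)$ and leaves the effects and errors untouched.
We may therefore assume (D) from now on.

By exchangeability, $\E(z_kz_k')$ is a linear combination of $I_n$ and
$1_n1_n'$. It annihilates $1_n$ and has trace $n-1$. Hence
\begin{equation}\label{eq:Pi}
\E(z_kz_k')=\Pi,\qquad\mbox{where }\Pi=I_n-n^{-1}1_n1_n'.
\end{equation}

Let $N=n-q$, let $A$ be an $n\times N$ matrix with $A'X=0$ and $A'A=I_N$, and
put $K=A'SA$. Denote the eigenvalues of $S$ by $\mu_1\ge\dots\ge\mu_n\ge0$ and
those of $K$ by $\lambda_1\ge\dots\ge\lambda_N$. The interlacing theorem
(e.g., Horn and Johnson 2013, sec.~4.3) states that, since $A$ has orthonormal
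columns,
\begin{equation}\label{eq:interlace}
\mu_{i+q}\le\lambda_i\le\mu_i,\qquad 1\le i\le N.
\end{equation}
The next two lemmas are proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:holder}
If $x$ is a positive random variable taking finitely many values, then
$\{\var(x)\}^3\le\var(1/x)\,\{\E(x)\E(x^3)\}^2$.
\end{lemma}

\begin{lemma}\label{lem:spread}
Assume {\rm (D)} and {\rm (\ref{eq:growth})}, and fix $0<a<b<\infty$. Let
\[
v(\gamma)=\frac1N\sum_{i=1}^N\frac1{(1+\gamma\lambda_i)^2}
-\Big(\frac1N\sum_{i=1}^N\frac1{1+\gamma\lambda_i}\Big)^2,
\qquad v_{\min}=\min_{a\le\gamma\le b}v(\gamma).
\]
Then $v_{\min}>0$ with probability tending to one, and $1/v_{\min}=\OP(1)$.
\end{lemma}

The moment calculations behind Lemma \ref{lem:spread} are of a kind familiar
for sample correlations (Pitman 1937, Schott 2005). That the first three
spectral moments are insensitive to heavy tails can also be seen in Heiny and
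Yao (2022).

\section{Main theoretical results}

The first result is Theorem 1 of Jiang {\it et al.} (2014). They assume in
addition that the entries of $U$ are sub-Gaussian.

\begin{theorem}\label{thm:main}
In the model of Section \ref{sec:model}, let $q$ be fixed, $n/p\to\tau$ and
$m/p\to\omega$, where $0<\tau,\omega\le1$. Then, with probability tending to
one, {\rm (\ref{eq:reml})} has a solution
$(\hat\gamma,\hat\sigma_\epsilon^2)$, which can be chosen so that
\begin{itemize}
\item[(i)] $\hat\gamma\toP\omega\gamma_0$;
\item[(ii)] $\hat\sigma_\epsilon^2\toP\sigma_{\epsilon0}^2$.
\end{itemize}
\end{theorem}

\begin{remark}
No moment of $u_{11}$ is required. The theorem thus covers heavy-tailed
designs, for which the spectrum of a sample correlation matrix need not follow
the Mar\v{c}enko-Pastur law (Heiny and Yao 2022).
\end{remark}

The proof yields the following more precise statement.

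\begin{theorem}\label{thm:rate}
In model {\rm (\ref{eq:model})}, assume {\rm (D)} and
{\rm (\ref{eq:growth})}. Let $\gamma_*=(m/p)\gamma_0$, and let $a,b$ be
constants with
\[
0<a<\liminf\gamma_*\le\limsup\gamma_*<b<\infty .
\]
Then, with probability tending to one, {\rm (\ref{eq:reml})} has a solution
with $\hat\gamma\in[a,b]$. Uniformly over all such solutions,
\[
\hat\gamma-\gamma_*=\OP(n^{-1/2}),\qquad
\hat\sigma_\epsilon^2-\sigma_{\epsilon0}^2=\OP(n^{-1/2}).
\]
\end{theorem}

Suitable $a$ and $b$ exist whenever $\liminf m/p>0$. Since
$\gamma/(1+\gamma)$ is a Lipschitz function of $\gamma\ge0$, we obtain a
corollary that contains Corollaries 4 and 5 of Jiang {\it et al.} (2014).

\begin{corollary}
Assume {\rm (D)}, {\rm (\ref{eq:growth})} and $\liminf m/p>0$. Then the
solutions in Theorem \ref{thm:rate} satisfy
$\hat\sigma_\epsilon^2\toP\sigma_{\epsilon0}^2$ and
$(p/m)\hat\gamma\toP\gamma_0$. The estimated heritability
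$\hat\gamma/(1+\hat\gamma)$ differs from the true heritability
$\gamma_*/(1+\gamma_*)$ by $\OP(n^{-1/2})$.
\end{corollary}

{\bf Note.} In a second theorem, Jiang {\it et al.} (2014) obtain the rate
$\sqrt{\log n/n}$ when $n/p-\tau$ and $m/p-\omega$ are $o(n^{-1/2})$. Theorem
\ref{thm:rate} implies this, without the logarithm. Their second theorem also
has a statement on the limit of a conditional variance, which we do not treat.
Like theirs, our results concern solutions of the REML equations, and say
nothing about the global maximizer of the restricted likelihood.

\section{Proofs}

\subsection{Proof of Lemmas \ref{lem:holder} and \ref{lem:spread}}
\label{sec:lemmas}

{\it Lemma \ref{lem:holder}.} Let $w$ be an independent copy of $x$. We have
\[
(x-w)^2=\big\{(1/x-1/w)^2\big\}^{1/3}\big\{(x-w)^2xw\big\}^{2/3}
\]
and $(x-w)^2xw\le x^3w+xw^3$. By H\"older's inequality,
\[
2\var(x)\le\{2\var(1/x)\}^{1/3}\{2\E(x)\E(x^3)\}^{2/3}.
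\]
Cubing both sides gives the lemma. \qed

\medskip
{\it Lemma \ref{lem:spread}.} Write $\nu=n-1$ and $g_{kl}=z_k'z_l$. Then
$g_{kk}=\nu$ and $|g_{kl}|\le\nu$. In particular, $\tr(S)=\nu$.

For $k\ne l$, (\ref{eq:Pi}) gives $\E(g_{kl}^2\mid z_k)=z_k'\Pi z_k=\nu$, a
constant. It follows that the variables $g_{kl}^2$, $k<l$, are uncorrelated:
two of them with no common index are independent, and two with a common index
are independent given that column. Each has mean $\nu$ and variance at most
$\E(g_{kl}^4)\le\nu^2\E(g_{kl}^2)=\nu^3$. Thus
\[
\tr(S^2)=\frac{\nu^2}{p}+\frac2{p^2}\sum_{k<l}g_{kl}^2
\]
has mean $\nu^2/p+\nu(p-1)/p$ and variance at most $2\nu^3/p^2=O(n)$. By
Chebyshev's inequality,
\begin{equation}\label{eq:S2}
n^{-1}\tr(S^2)=1+n/p+\oP(1).
\end{equation}

Next, $\tr(S^3)=p^{-3}\sum_{j,k,l}g_{jk}g_{kl}g_{lj}$. A term has expectation
$\tr(\Pi^3)=\nu$ if its indices are distinct, $\nu^2$ if exactly two are
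equal, and $\nu^3$ if all are equal. Hence
$\E\{\tr(S^3)\}\le\nu+3\nu^2/p+\nu^3/p^2$, and by Markov's inequality,
\begin{equation}\label{eq:S3}
\tr(S^3)=\OP(n).
\end{equation}

We now pass to $K$. Put $M_j=N^{-1}\sum_i\lambda_i^j$. By
(\ref{eq:interlace}) and (\ref{eq:S3}), $M_1\le\nu/N=1+o(1)$ and
$M_3=\OP(1)$. Using also H\"older's inequality and $q=o(n)$,
\[
NM_2\ge\tr(S^2)-\sum_{i\le q}\mu_i^2
\ge\tr(S^2)-q^{1/3}\{\tr(S^3)\}^{2/3}=\tr(S^2)-\oP(n).
\]
So (\ref{eq:S2}) gives $M_2-M_1^2\ge n/p-\oP(1)$.

Finally, hold $Z$ fixed, let $\gamma\in[a,b]$, and apply Lemma
\ref{lem:holder} to $x=1+\gamma\lambda_i$ with $i$ uniform on
$\{1,\dots,N\}$. Here $\var(1/x)=v(\gamma)$,
$\var(x)=\gamma^2(M_2-M_1^2)$ and $\E(x)\le\E(x^3)\le4(1+b^3M_3)$. Therefore
\[
v_{\min}\ge\frac{a^6(M_2-M_1^2)^3}{\{4(1+b^3M_3)\}^4}.
\]
Since $\liminf n/p>0$, the lemma follows. \qed

\subsection{Notation}

Write $\sigma^2=\sigma_{\epsilon0}^2$, $I=I_N$, $\xi=A'y$ and
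$\zeta_k=p^{-1/2}A'z_k$. Then $K=\sum_{k=1}^p\zeta_k\zeta_k'$ and
$\zeta_k'\zeta_k\le n/p$. By (\ref{eq:model}),
\[
\xi\mid Z\sim N(0,\sigma^2\Sigma),\qquad
\Sigma=I+\gamma_0\sum_{k=1}^m\zeta_k\zeta_k' .
\]
For symmetric matrices, $B\preceq C$ means that $C-B$ is positive
semidefinite. For $\gamma>0$ let $R=(I+\gamma K)^{-1}$, so that
\begin{equation}\label{eq:R}
0\preceq R\preceq I,\qquad\gamma RK=I-R .
\end{equation}
For integers $j\ge0$, define the functions of $\gamma$
\[
r_j=\frac{\tr(R^j)}N,\qquad Q_j=\frac{\xi'R^j\xi}N,\qquad
e_j=Q_j-\frac{\sigma^2}N\tr\{R^j(I+\gamma_*K)\}.
\]
In this notation, $v(\gamma)=r_2-r_1^2$.

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:rate}}

Theorem \ref{thm:main} follows from Theorem \ref{thm:rate} and the reduction
to (D) in Section \ref{sec:prelim}: take $a=\omega\gamma_0/2$, $b=2\gamma_0$,
and the solution with the smallest $\hat\gamma$ in $[a,b]$. We prove Theorem
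\ref{thm:rate} in three steps.

\medskip
{\it Step 1: an exact identity.} We have
$P_\gamma=A(A'V_\gamma A)^{-1}A'=ARA'$. Indeed, when multiplied on the left
and right by $V_\gamma^{1/2}$, both sides of the first equality become the
orthogonal projection onto the column space of $V_\gamma^{1/2}A$, which is the
orthogonal complement of that of $V_\gamma^{-1/2}X$.

Suppose that $K\neq0$, so that $0<r_1<1$. By (\ref{eq:R}), the equations
(\ref{eq:reml}) read $(Q_1-Q_2)/(1-r_1)=Q_2/r_1=\sigma_\epsilon^2$. They are
thus equivalent to
\begin{equation}\label{eq:reduced}
Q_2-r_1Q_1=0,\qquad\sigma_\epsilon^2=Q_1 .
\end{equation}
Put $\theta=\gamma_*/\gamma$. By (\ref{eq:R}) again,
$R(I+\gamma_*K)=\theta I+(1-\theta)R$. Hence
$Q_j=\sigma^2\{\theta r_{j-1}+(1-\theta)r_j\}+e_j$ for $j\ge1$, and so
\begin{align}
Q_2-r_1Q_1&=\sigma^2(1-\gamma_*/\gamma)\,v(\gamma)+e_2-r_1e_1,
\label{eq:key1}\\
Q_1-\sigma^2&=-\sigma^2(1-\gamma_*/\gamma)(1-r_1)+e_1 .\label{eq:key2}
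\end{align}

\medskip
{\it Step 2: the remainders.} Fix $j\ge1$ and $\gamma\in[a,b]$. We bound the
conditional variance and the conditional mean of $e_j$ given $Z$.

Let $\kappa=\max(1,\gamma_0/a)$. Then
$\Sigma\preceq I+\gamma_0K\preceq\kappa R^{-1}$, so
$R^j\preceq R\preceq\kappa\Sigma^{-1}$. The eigenvalues of
$\Sigma^{1/2}R^j\Sigma^{1/2}$ therefore lie in $[0,\kappa]$. Given $Z$, the
variable $\xi'R^j\xi/\sigma^2$ is a sum of $N$ independent $\chi_1^2$
variables weighted by these eigenvalues. Thus
\begin{equation}\label{eq:condvar}
\var(e_j\mid Z)\le2\sigma^4\kappa^2/N .
\end{equation}

The conditional mean is
\[
\E(e_j\mid Z)=\frac{\sigma^2}N\tr\{R^j(\Sigma-I-\gamma_*K)\}
=\frac{\sigma^2\gamma_0}N\sum_{k=1}^pc_kd_k,
\]
where $c_k=1_{(k\le m)}-m/p$ and $d_k=\zeta_k'R^j\zeta_k\in[0,n/p]$. Permuting
the columns of $Z$ does not change $R$, so $d_1,\dots,d_p$ are exchangeable.
Since $\sum_kc_k=0$ and $|c_k|\le1$,
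\begin{equation}\label{eq:exch}
\E\Big\{\Big(\sum_kc_kd_k\Big)^2\Big\}
=\{\E(d_1^2)-\E(d_1d_2)\}\sum_kc_k^2\le\frac{n^2}p .
\end{equation}
By (\ref{eq:condvar}), (\ref{eq:exch}) and (\ref{eq:growth}),
$\E(e_j^2)=O(1/n)$ uniformly in $\gamma\in[a,b]$.

Next, $\gamma\,dR/d\gamma=-\gamma RKR=R^2-R$, which gives
$\gamma\,de_j/d\gamma=j(e_{j+1}-e_j)$. Consequently,
\[
\max_{a\le\gamma\le b}|e_j|
\le|e_j(a)|+\frac ja\int_a^b\big(|e_j|+|e_{j+1}|\big)\,d\gamma .
\]
The right side has expectation $O(n^{-1/2})$. We conclude that
\[
\delta\equiv\max_{a\le\gamma\le b}\big(|e_1|+|e_2|\big)=\OP(n^{-1/2}).
\]

\medskip
{\it Step 3: conclusion.} By Lemma \ref{lem:spread}, we may work on the event
$v_{\min}>0$, on which $K\ne0$. By the same lemma and Step 2,
$\eta\equiv\delta/(\sigma^2v_{\min})=\OP(n^{-1/2})$. Identity (\ref{eq:key1})
shows that
\begin{equation}\label{eq:final}
\left|\frac{Q_2-r_1Q_1}{\sigma^2v(\gamma)}
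-\Big(1-\frac{\gamma_*}{\gamma}\Big)\right|\le\eta,\qquad a\le\gamma\le b .
\end{equation}
For large $n$, the number $1-\gamma_*/a$ is negative, $1-\gamma_*/b$ is
positive, and both are bounded away from zero. So, with probability tending to
one, the continuous function $Q_2-r_1Q_1$ changes sign on $[a,b]$, and
(\ref{eq:reduced}) has a solution with $\hat\gamma\in[a,b]$.

For every such solution, (\ref{eq:final}) gives
$|1-\gamma_*/\hat\gamma|\le\eta$. Together with (\ref{eq:key2}), this yields
\[
|\hat\gamma-\gamma_*|\le b\eta,\qquad
|\hat\sigma_\epsilon^2-\sigma^2|\le\sigma^2\eta+\delta .
\]
Both bounds are $\OP(n^{-1/2})$ and do not depend on the solution chosen. \qed

\section*{References}

\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Bonnet, A., Gassiat, E. and L\'evy-Leduc, C. (2015). Heritability
estimation in high dimensional sparse linear mixed models. {\it Electron. J.
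Statist.} {\bf 9}; arXiv:1404.3397.

\item Dicker, L. H. and Erdogdu, M. A. (2016). Maximum likelihood for variance
estimation in high-dimensional linear models. {\it Proc. AISTATS}, PMLR
{\bf 51}, 159--167.

\item Dicker, L. H. and Erdogdu, M. A. (2017). Flexible results for quadratic
forms with applications to variance components estimation. {\it Ann. Statist.}
{\bf 45}; arXiv:1509.04388.

\item Heiny, J. and Yao, J. (2022). Limiting distributions for eigenvalues of
sample correlation matrices from heavy-tailed populations. {\it Ann. Statist.}
{\bf 50}; arXiv:2003.03857.

\item Horn, R. A. and Johnson, C. R. (2013). {\it Matrix Analysis}, 2nd ed.
Cambridge University Press.

\item Hu, X. and Li, X. (2022). Misspecification analysis of high-dimensional
random effects models for estimation of signal-to-noise ratios.
arXiv:2202.06400.

\item Jiang, J., Li, C., Paul, D., Yang, C. and Zhao, H. (2014).
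High-dimensional genome-wide association study and misspecified mixed model
analysis. arXiv:1404.2355. (Our numbering refers to this version. A revised
version appeared in {\it Ann. Statist.} {\bf 44} (2016), 2127--2160.)

\item Pitman, E. J. G. (1937). Significance tests which may be applied to
samples from any populations. II. The correlation coefficient test. {\it
Suppl. J. Roy. Statist. Soc.} {\bf 4}, 225--232.

\item Schott, J. R. (2005). Testing for complete independence in high
dimensions. {\it Biometrika} {\bf 92}, 951--956.

\item Steinsaltz, D., Dahl, A. and Wachter, K. W. (2018). Statistical
properties of simple random-effects models for genetic heritability. {\it
Electron. J. Statist.} {\bf 12}, 321--358.

\item Wang, J. and Lin, X. (2026). Heritability estimation using genetic
similarity representation. arXiv:2609.06392.

\item Yang, J. {\it et al.} (2010). Common SNPs explain a large proportion of
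the heritability for human height. {\it Nature Genetics} {\bf 42}, 565--569.
\end{list}

\end{document}
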